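\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Observation}[Theorem]{Observation}
\newcommand{\ar}{\mathrm{ar}_{\mathcal{P}}}
\newcommand{\ex}{\mathrm{ex}_{\mathcal{P}}}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}
\title{Extremal rainbow-$C_{4}$-free/rainbow-$C_{5}$-free\\ plane triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The planar anti-Ramsey number $\ar(n,H)$ is the largest number of colours in an edge-colouring of an $n$-vertex plane triangulation with no rainbow copy of $H$.
Its leading term has been unknown for both $H=C_{4}$ and $H=C_{5}$.
We show that, for all large $n$, $\ar(n,C_{4})$ equals $\lfloor \frac{9n-18}{5} \rfloor$ if $n$ is even and $\lfloor \frac{9n-20}{5} \rfloor$ if $n$ is odd.
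We also show that $\ar(n,C_{5}) \leq \lfloor \frac{13n-27}{6} \rfloor$ for all $n \geq 15$.
For $n \geq 19$, this bound is within two of the true value, and it is exact when $n \equiv 2$ (mod $6$).
\end{abstract}

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges have the same colour.
Erd\H{o}s, Simonovits and S\'{o}s~\cite{ess} asked how many colours can be used on $K_{n}$ without creating a rainbow copy of a given graph $H$, and showed that the answer is closely tied to Tur\'{a}n's problem.
When $H$ is a cycle, their question was settled by Montellano-Ballesteros and Neumann-Lara~\cite{mon}.

The planar version, in which $K_{n}$ is replaced by a plane triangulation of our choice, was introduced by Hor\v{n}\'{a}k, Jendrol', Schiermeyer and Sot\'{a}k~\cite{hor}.
Writing $\ar(n,H)$ for the maximum number of colours, they proved that $\ar(n,C_{3}) = \lfloor \frac{3n-6}{2} \rfloor$ for $n \geq 4$.
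For the next cycle, they obtained
\[
\frac{9(n-2)-4r}{5} \leq \ar(n,C_{4}) \leq 2(n-2),
\]
where $n \geq 42$ and $r$ is the remainder of $n-2$ modulo $20$.

Picking one edge of each colour shows that $\ar(n,H)$ is at most $\ex(n,H)$, the maximum size of an $H$-free planar graph on $n$ vertices.
Dowden~\cite{dow} proved the tight bounds $\ex(n,C_{4}) \leq \frac{15}{7}(n-2)$ for $n \geq 4$ and $\ex(n,C_{5}) \leq \frac{12n-33}{5}$ for $n \geq 11$.
Using the second of these and its extremal graphs, Lan, Shi and Song~\cite{lan} improved the estimates of~\cite{hor} for $C_{5}$ to
\[
\frac{39n-123-21r}{18} \leq \ar(n,C_{5}) \leq \frac{12n-33}{5},
\]
where $n \geq 119$ and $r$ is the remainder of $n+7$ modulo $18$.
As far as we know, these are the best previous bounds.
They leave the coefficient of $n$ between $\frac{9}{5}$ and $2$ for $C_{4}$, and between $\frac{13}{6}$ and $\frac{12}{5}$ for $C_{5}$.
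In this paper we close both gaps.

Our approach comes from~\cite{dow}, where Euler's formula is played against the fact that small faces cannot cluster without creating the forbidden cycle.
For $C_{5}$, Dowden also deletes the centre of each $K_{4}$, and then rules out equality by finding a vertex of small degree in what remains.
We shall take all of these steps, but in a triangulation there are no large faces to count.
Their role passes to the colour classes, since a cluster of two or three faces forces a repeated colour on its boundary.
Counting short cycles against the sizes of colour classes has been done before within a single wheel (see~\cite{lan}, following~\cite{hor}).
Here the count is weighted and runs over the whole triangulation, and a parity argument shows that small colour classes are inefficient unless they are edge-cuts.

Section~\ref{C4} determines $\ar(n,C_{4})$ for all large $n$.
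Section~\ref{reduced} sets up the count for $C_{5}$, Section~\ref{full} derives the upper bound, and Section~\ref{examples} gives colourings that attain it.
Some open questions are collected in Section~\ref{concluding}.

\section{$\mathbf{C_{4}}$} \label{C4}

We first fix our terminology.

\begin{Definition}
A \emph{triangulation} is a simple plane graph all of whose faces are triangles, and a \emph{colouring} is an edge-colouring, not necessarily proper.
A \emph{class} is the set of all edges of one colour, and an edge is \emph{solitary} if it forms a class on its own.
We let $\ar(n,H)$ denote the maximum number of colours in a colouring of an $n$-vertex triangulation with no rainbow $H$.
\end{Definition}

In~\cite{lan} the triangulation is also required to contain $H$.
This makes no difference here, as a triangulation on $n \geq 5$ vertices has a vertex of degree at least $4$, and so contains both $C_{4}$ and $C_{5}$.
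Recall that such a triangulation has $3n-6$ edges and $2n-4$ faces, that its vertices of degree $3$ are pairwise non-adjacent, and that deleting one of them leaves a triangulation.
The \emph{rim} of a vertex $v$ is the cycle formed by the edges opposite $v$ in the faces at $v$.

Given a set $K$ of edges, call a face \emph{odd} or \emph{even} according to the number of edges of $K$ that it contains.
All faces are even if and only if $K$ is a \emph{cut}, that is, the set of edges between some vertex set $S$ and its complement.

\begin{Observation} \label{cuts}
Let $K$ be a cut with $1 \leq |K| \leq 5$ in a triangulation on $n \geq 5$ vertices.
Then either $K$ is the set of all edges at one vertex, or $|K|=5$ and $K$ contains two edges at a vertex of degree $3$.
\end{Observation}
\textbf{Proof}
If both sides of the cut had at least three vertices, then they would span at most $3n-12$ edges in total, giving $|K| \geq 6$.
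So one side has at most two vertices.
If it has exactly two, then $|K| \leq 5$ forces them to be adjacent and to have degrees $3$ and $4$.
\done

We can now prove the upper bound for $C_{4}$.
Its second part reflects a parity obstruction, which Theorem~\ref{C4eq} will show to be the only one for large $n$.

\begin{Theorem} \label{C4thm}
$\ar(n,C_{4}) \leq \frac{9}{5}(n-2)$ for all $n \geq 6$, and $\ar(n,C_{4}) \leq \frac{9n-20}{5}$ for all odd $n \geq 9$.
\end{Theorem}
\textbf{Proof}
Let $T$ be an $n$-vertex triangulation coloured with $q$ colours and with no rainbow $C_{4}$.
We use induction on $n$.
A $C_{4}$-free graph on six vertices has at most seven edges (see, for example,~\cite{cla}), which settles the case $n=6$, so let $n \geq 7$.
If the three edges at some vertex of degree $3$ all have the same colour, then deleting this vertex gives $q \leq \frac{9}{5}(n-3)+1 = \frac{9n-22}{5}$, which implies both bounds.
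We may therefore assume that there is no such vertex.

Call a vertex $v$ of degree $4$ a \emph{hub} if the edges at $v$ form a class $K_{v}$.
Note that no two hubs are adjacent.

For each edge $f$, let $D(f)$ be the $4$-cycle bounding the union of the two faces on $f$.
Choose two edges of $D(f)$ with the same colour, and call them the \emph{witnesses} of $f$.
Whenever $D(f)$ passes through a hub, we choose two edges at a hub.

For a class $K$, let $w(K)$ be the number of edges whose witnesses lie in $K$.
Let $W(K)$ be the number of pairs $(e,f)$ such that $e \in K$ lies on $D(f)$ but is not a witness of $f$.
Each edge lies on $D(f)$ for exactly four edges $f$, so $W(K) = 4|K|-2w(K)$, which is even.
Put
\[
g(K) = 5(|K|-1)-2w(K) = |K|-5+W(K).
\]
Then $g(K)=0$ if $|K|=1$, and
\begin{equation} \label{C4sum}
\sum_{K} g(K) = 5(3n-6-q)-2(3n-6) = 9(n-2)-5q.
\end{equation}

The rim of a hub $v$ is a $4$-cycle, so we may pick a class containing two of its edges.
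Call this class the \emph{sponsor} of $v$.
A sponsor contains no edge at $v$, so it has an odd face and is not a cut.

\begin{Claim} \label{sponsorclaim}
Let $K$ be the sponsor of exactly the hubs $v_{1}, \ldots, v_{m}$, where $m \geq 1$.
Then $g(K) + \sum_{i} g(K_{v_{i}}) \geq 0$.
If this sum is at most $1$, then $W(K)=4$ and $W(K_{v_{i}})=0$ for all $i$.
\end{Claim}
\textbf{Proof}
An edge $yz$ on the rim of a hub $v$ lies on $D(vy)$ and on $D(vz)$.
Both cycles pass through $v$, and $yz$ is not incident to any hub, so $yz$ is a witness of neither $vy$ nor $vz$.
Each $v_{i}$ thus supplies four pairs counted by $W(K)$, and different hubs supply different pairs.
Hence $W(K) \geq 4m$.
Since $|K| \geq 2$ and $g(K_{v_{i}}) = W(K_{v_{i}})-1$, the sum is at least
\[
3(m-1) + (W(K)-4m) + \sum_{i} W(K_{v_{i}}).
\]
All terms here are non-negative, and all but the first are even.
\textbf{End of Proof of Claim~\ref{sponsorclaim}}

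\begin{Claim} \label{otherclaim}
Let $K$ be a class with $|K| \geq 2$ that is neither a sponsor nor the class of a hub.
Then $g(K) \geq 0$.
If $n \geq 9$ and $g(K) \leq 1$, then $W(K)=0$ when $K$ is a cut and $W(K)=4$ when it is not.
\end{Claim}
\textbf{Proof}
If $K$ is a cut, then $|K| \geq 5$ by Observation~\ref{cuts}, and so $g(K) \geq W(K)$.
If every face is odd, then $2|K| \geq 2n-4$, and so $g(K) \geq n-7$.
Otherwise, the edges $f$ lying between an odd face and an even face contain a cycle, so there are at least three of them.
For each one, $D(f)$ contains an odd number of edges of $K$, and hence one that is not a witness of $f$.
As $W(K)$ is even, we get $W(K) \geq 4$ and $g(K) \geq W(K)-3 \geq 1$.
\textbf{End of Proof of Claim~\ref{otherclaim}} \\

The first bound now follows from (\ref{C4sum}).
For the second, suppose that $n \geq 9$ and $9(n-2)-5q \leq 1$.
We shall show that $n$ is even.

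Let $X$ be the union of the classes that are cuts.
Each face contains either no edges or two edges of $X$, and we let $t_{0}$ and $t_{2}$ count the faces of these two kinds.
By the two claims, $W(K)=0$ for every class $K \subseteq X$, while every other class with $|K| \geq 2$ has $w(K) = 2|K|-2$.
Consequently, each $D(f)$ either meets $X$ in exactly its two witnesses or avoids $X$, and the number $y$ of edges $f$ for which $D(f)$ avoids $X$ is even.

These $y$ edges are precisely those lying between two faces that avoid $X$.
Moreover, no edge $f \notin X$ lies between two faces that meet $X$, since $D(f)$ would then contain four edges of $X$.
Counting the sides of the faces that avoid $X$ gives $3t_{0} = t_{2}+2y$.
Thus $2n-4 = t_{0}+t_{2} = 4t_{0}-2y$, and $n$ is even.
\done

For lower bounds we use the following colouring, as in~\cite{lan}.
Let $H$ be a $C_{k}$-free plane graph whose faces are bounded by cycles.
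Form a triangulation $H^{*}$ by placing a new vertex in each non-triangular face and joining it to all vertices of that face.
Make the edges of $H$ solitary, and let the edges at each new vertex form one class.
No cycle through a new vertex is rainbow, so $H^{*}$ has no rainbow $C_{k}$.

Call $H$ \emph{good} if it is a $C_{4}$-free plane graph whose faces are bounded by cycles and which has a pentagonal face.
Suppose that $H$ has $t$ triangular faces, that $b$ of its edges lie on no triangular face, and that its $p$ other faces have total length $5p+x$.
We call $(t,b,x)$ the \emph{type} of $H$.
No edge lies on two triangular faces, so $e(H)=3t+b$ and $5p+x=3t+2b$.
Hence $H^{*}$ has $4t+2b$ faces and $3t+b+p$ colours.
In other words, it has $n$ vertices and $q$ colours, where
\begin{equation} \label{typeeqn}
n-2 = 2t+b \qquad \textrm{and} \qquad 5q = 9(n-2)-2b-x.
\end{equation}
Good graphs with $b=x=0$ are the extremal graphs of~\cite{dow} (see also~\cite{zho} on dense $C_{4}$-free planar graphs).
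To reach every large $n$ we need some further types, which we construct directly.

A \emph{pattern} is a $2$-connected plane graph $Q$ whose vertices are declared \emph{solid} or \emph{hollow}, in such a way that no two hollow vertices are adjacent and every cycle contains at least five solid vertices.
Subdivide each edge between two solid vertices with a new hollow vertex.
Then delete each solid vertex, joining its neighbours in cyclic order (by a single edge if there are only two).
Call the result $M(Q)$.

Each solid vertex of degree $d \geq 3$ becomes a face of length $d$ in $M(Q)$, and each face of $Q$ becomes a face bounded by a cycle with one edge for each of its solid vertices.
If the edges of a cycle of $M(Q)$ do not all come from one solid vertex, then the cycle traces a closed trail in $Q$, and so it has length at least five.
Thus, if $Q$ has no solid vertex of degree $4$, then $M(Q)$ is $C_{4}$-free, and its only triangles are those coming from solid vertices of degree $3$.

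Most of our patterns are based on the following plane graphs $P(k,L)$, where $k \geq 3$ and $L \geq 2$.
On a cylinder, take vertices $(i,j)$ for $1 \leq i \leq L$ and $j \in \mathbb{Z}_{2k}$.
Join $(i,j)$ to $(i+1,j)$ when $i<L$, and to $(i,j+1)$ when $i+j$ is even.
For each of the $k$ values of $j$ such that $(1,j)$ and $(1,j+1)$ are non-adjacent, add a vertex joined to both, and join these $k$ vertices to a new \emph{pole}.
Do the same at level $L$, with a second pole.
All vertices other than the poles have degree $3$.
Each face is either a hexagon, formed by three consecutive levels of two neighbouring columns, or a pentagon that meets only the first two or only the last two levels.

\begin{Lemma} \label{pieces}
There are good graphs of types $(37,0,1)$ and $(36,1,0)$, and of type $(15s+20,0,0)$ for every $s \geq 0$.
\end{Lemma}
\textbf{Proof}
A \emph{fullerene} is a $3$-connected cubic plane graph whose faces are all pentagons or hexagons.
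Do\v{s}li\'{c}~\cite{dos} proved that two cycles of a fullerene cannot be separated by deleting fewer than five edges.
It follows that every cycle of length at most six bounds a face.
Indeed, a shortest counterexample $C$ would have no chord, and on one side of $C$ it would send at most three edges to a non-empty forest.
This forest would be a single vertex, and its three faces would have total length $|C|+6<15$, which is impossible.

Now suppose that we choose hollow vertices in a fullerene with at most one on each face.
Any two are then at distance at least three, so a cycle with at most four solid vertices has length at most six, and therefore bounds a face.
To obtain a pattern, it is thus enough that every face should have at least five solid vertices.
This remains true if we first subdivide an edge with a solid vertex.

The graph $P(3,3s+2)$ is a fullerene on $18s+20$ vertices.
Let $(i,j)$ be hollow when $3$ divides $i$ and $j$ is even.
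There are $3s$ hollow vertices, with exactly one on each hexagon and none on any pentagon.
Applying $M$ gives type $(15s+20,0,0)$.

For the other two types, take three concentric $10$-cycles with vertices $u_{j}$, $v_{j}$ and $w_{j}$, where $j \in \mathbb{Z}_{10}$.
Add a $5$-cycle $y_{0}y_{2}y_{4}y_{6}y_{8}$ on the inside and a $5$-cycle $z_{1}z_{3}z_{5}z_{7}z_{9}$ on the outside.
Add the edges $y_{j}u_{j}$ and $v_{j}w_{j}$ for even $j$, and the edges $u_{j}v_{j}$ and $w_{j}z_{j}$ for odd $j$.
This is a fullerene on $40$ vertices.
It has ten hexagons, the $j$th of which meets the middle cycle in $v_{j-1}v_{j}v_{j+1}$, and no pentagon meets the middle cycle.

If $v_{2}$, $v_{5}$ and $v_{8}$ are hollow, then every face has five solid vertices except for the $0$th hexagon, which has six.
This gives type $(37,0,1)$.
The vertex $u_{0}$ lies on that hexagon and on the two pentagons containing $y_{0}u_{0}$.
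If we also make $u_{0}$ hollow and subdivide $y_{0}u_{0}$ with a solid vertex, then every face has five solid vertices, and we obtain type $(36,1,0)$.
\done

We combine these graphs by means of an annulus, in the spirit of the nested construction of~\cite{dow}.

\begin{Lemma} \label{join}
If there are good graphs of types $(t_{1},b_{1},x_{1})$ and $(t_{2},b_{2},x_{2})$, then there is one of type $(t_{1}+t_{2}+30,\, b_{1}+b_{2},\, x_{1}+x_{2})$.
\end{Lemma}
\textbf{Proof}
In $P(5,2)$, the vertices $(i,j)$ induce a $20$-cycle, and each of them has one further neighbour.
Each neighbour of a pole is joined to two vertices at distance three along this cycle.
So $P(5,2)$ has girth five, and is a pattern with all vertices solid.
Let $R=M(P(5,2))$.
The poles give two disjoint faces of length five, which we call \emph{holes}.
The other faces of $R$ are $30$ triangles and $20$ pentagons, and no triangle of $R$ contains an edge of a hole.

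Let $H_{1}$ and $H_{2}$ be the given graphs.
Draw $H_{i}$ inside the $i$th hole, identifying the boundary of one of its pentagonal faces with the boundary $Z_{i}$ of the hole.
The faces of the resulting graph are bounded by cycles, and the counts are as stated, so we need only exclude $4$-cycles.

The cycle $Z_{i}$ has no chord in $R$ or in $H_{i}$, since these graphs are $C_{4}$-free.
A $4$-cycle not contained in $R$, $H_{1}$ or $H_{2}$ must therefore contain, for some $i$, a vertex of $H_{i}-Z_{i}$ and a vertex $v \notin H_{i}$.
These two are non-adjacent, so the remaining two vertices lie on $Z_{i}$ and are joined to $v$ in $R$.
If they are consecutive on $Z_{i}$, then a triangle of $R$ contains an edge of a hole.
If not, then $R$ contains a $4$-cycle.
Both are impossible.
\done

\begin{Theorem} \label{C4eq}
For all $n \geq 891$, $\ar(n,C_{4})$ equals $\lfloor \frac{9n-18}{5} \rfloor$ if $n$ is even and $\lfloor \frac{9n-20}{5} \rfloor$ if $n$ is odd.
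\end{Theorem}
\textbf{Proof}
The quantity $2t+b+60$ is additive under Lemma~\ref{join}.
For the three types in Lemma~\ref{pieces}, it takes the values $134$, $133$ and $100+30s$.

Let $\beta \in \{0,1\}$ have the parity of $n$, and choose $\alpha \in \{0,1,2,3,4\}$ so that $N=n+58-134\alpha-133\beta$ is divisible by $10$.
Then $N \geq 280$, so $N$ is a sum of at most three numbers of the form $100+30s$.
Combining the corresponding graphs with $\alpha$ graphs of type $(37,0,1)$ and $\beta$ of type $(36,1,0)$, we obtain a good graph with $2t+b=n-2$, $b=\beta$ and $x=\alpha$.
By (\ref{typeeqn}), it yields a colouring on $n$ vertices with
\[
\frac{9(n-2)-2\beta-\alpha}{5} = \left\lfloor \frac{9(n-2)-2\beta}{5} \right\rfloor
\]
colours, matching Theorem~\ref{C4thm}.
\done

\section{$\mathbf{C_{5}}$ --- the reduced triangulation} \label{reduced}

In the previous section, every $4$-cycle $D(f)$ had the same importance.
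For $C_{5}$ this will no longer do, because the best colourings contain many rainbow copies of $K_{4}$, and the cycles near these need extra weight.
In this section we delete the centres of such copies, as in~\cite{dow}, and set up a suitable weighting on what remains.

Call a coloured triangulation \emph{tidy} if it has at least five vertices, it has no rainbow $C_{5}$, and every edge at a vertex of degree $3$ is solitary.
Throughout this section, $T$ is a tidy triangulation on $n$ vertices, and $T'$ is the triangulation obtained by simultaneously deleting all vertices of degree $3$ in $T$.

A face of $T'$ is \emph{filled} if it contained a deleted vertex.
An unfilled face is \emph{near} if it is adjacent to (that is, shares an edge with) a filled face, and \emph{far} otherwise.
An edge of $T'$ is \emph{hard} if it lies on a filled face, and \emph{soft} otherwise.

\begin{Lemma} \label{structure}
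\begin{itemize}
\item[(i)] A path of three edges in $T'$ whose ends lie on a common filled face is not rainbow.
\item[(ii)] If $uvw$ is a triangle of $T'$, then $uv$ and $vw$ cannot lie on different filled faces.
\item[(iii)] $T'$ has at least five vertices, no two filled faces are adjacent, and each near face has one hard edge and two soft edges.
\item[(iv)] Every vertex of degree $3$ in $T'$ lies on a filled face, and the three faces adjacent to a far face are pairwise non-adjacent.
\end{itemize}
\end{Lemma}
\textbf{Proof}
For (i), the deleted vertex completes the path to a $5$-cycle using two solitary edges.
For (ii), if the two filled faces contained the vertices $y$ and $z$, then $uyvzw$ would be a $5$-cycle with four solitary edges, and so would be rainbow.

If two filled faces shared an edge $vw$, then we could apply (ii) to the triangle bounding one of them.
So no two filled faces are adjacent.
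Since $n \geq 5$, it follows that $T'$ is not a triangle.
If $T'$ were $K_{4}$, then exactly one face would be filled, and the opposite vertex would have degree $3$ in $T$ and so would have been deleted.
Hence $T'$ has at least five vertices.
Two faces then share at most one edge, and the rest of (iii) follows from (ii).

A vertex of degree $3$ in $T'$ has larger degree in $T$, so one of its faces is filled and the other two are near.
If two neighbours of a far face were adjacent, then the three faces would surround a vertex of degree $3$.
This proves (iv).
\done

We next define a weighted family of edge sets, which we call \emph{tests}.
Each test is \emph{issued} by an unfilled face, and has a \emph{region} consisting of two or three faces.
\begin{itemize}
\item[(a)] Let $F$ be a near face with soft edges $e_{1}$ and $e_{2}$, and let $B$ be the adjacent filled face.
For each of the two edges $h$ of $B$ not on $F$, the face $F$ issues the test $\{e_{1},e_{2},h\}$, with region $\{F,B\}$ and weight $1$.
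\item[(b)] Let $F$ be a near face.
For each of its two unfilled neighbours $G$, the face $F$ issues a test with region $\{F,G\}$ and weight $2$.
It consists of the boundary of $F \cup G$ without the hard edge of $F$.
\item[(c)] Let $F$ be a far face.
For each of the three pairs $\{G_{1},G_{2}\}$ of its neighbours, the face $F$ issues a test with region $\{G_{1},F,G_{2}\}$ and weight $1$.
It consists of the whole boundary of $G_{1} \cup F \cup G_{2}$.
\end{itemize}
The boundary of a region is a cycle through all the vertices of the region (in case (c), this uses Lemma~\ref{structure}(iv)).
A test contains every soft edge of this cycle, and each edge of a test lies on exactly one face of the region.

For an edge $e$ of a face $F$, let the \emph{load} $\ell(e,F)$ be the total weight of the tests that contain $e$ and have $F$ in their region.

\begin{Lemma} \label{loads}
\begin{itemize}
\item[(i)] Every test contains two edges of the same colour.
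\item[(ii)] The total weight of all tests is $6(n-2)$.
\item[(iii)] The load $\ell(e,F)$ is $6$ if $F$ is near and $e$ is soft, $5$ if $F$ is far, $4$ if $F$ is near and $e$ is hard, and $2$ if $F$ is filled.
\item[(iv)] The tests whose regions contain a given unfilled face have total weight at least $9$.
Those whose regions contain two given unfilled faces have total weight at most $4$.
\end{itemize}
\end{Lemma}
\textbf{Proof}
Tests of kinds (a) and (b) are paths as in Lemma~\ref{structure}(i), and tests of kind (c) are $5$-cycles.
This gives (i).

A near face issues weight $6$ and a far face issues weight $3$.
There are three near faces for each filled face, and each filled face corresponds to three faces of $T$.
So $2n-4$ is twice the number of near faces plus the number of far faces, which gives (ii).

For (iii) and (iv), let $F$ and $G$ be adjacent unfilled faces.
Whether $G$ is near or far, the tests issued by $G$ with $F$ in their region have total weight $2$, and each contains both edges of $F$ not on $G$.
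Thus, for an unfilled face $F$, every soft edge of $F$ other than $e$ contributes $2$ to $\ell(e,F)$.
The tests issued by $F$ itself contribute $4$ if $F$ is near and $e$ is soft, $1$ if $F$ is far, and $0$ if $e$ is hard.
A filled face occurs only in regions of kind (a), and each of its edges lies in two of these tests.
This gives (iii).

In the same way, a near face lies in regions of total weight $6+2 \cdot 2=10$, and a far face in regions of total weight $3+3 \cdot 2=9$.
If two unfilled faces are adjacent, then each issues weight $2$ with both in the region, and no other face issues any, by Lemma~\ref{structure}(iv).
If they are not adjacent, then only their common far neighbours contribute, and there are at most three of these, each contributing $1$.
\done

\section{$\mathbf{C_{5}}$ --- the upper bound} \label{full}

We are now ready for our main result on $C_{5}$.
The argument has several stages, so we outline it first.

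\begin{Theorem} \label{mainthm}
$\ar(n,C_{5}) \leq \frac{13n-27}{6}$ for all $n \geq 15$.
\end{Theorem}
\textbf{Sketch of Proof}
Part I:
Induction reduces the problem to tidy triangulations.
We charge each test to a class, and define a surplus $g(K)$ for each class so that the total surplus is a positive multiple of $13(n-2)-6q$, where $q$ is the number of colours.
Classes with at least six edges automatically have non-negative surplus.

Part II:
A class consisting of the edges at a vertex of degree $4$ or $5$ may have negative surplus.
In that case the rim of the vertex contains a repeated colour, and the class of this colour makes up the deficit.

Part III:
Every other class with two to five edges has positive surplus.
The main tool here is the parity of the faces.

Part IV:
If the total surplus is zero, then the colouring is very rigid.
Unless $n=8$, a vertex of small degree in $T'$ then produces a rainbow $C_{5}$. \\
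\\
\textbf{Full Proof} \\
\textbf{Part I}
Let $T$ be a triangulation on $n \geq 4$ vertices, coloured with $q$ colours and with no rainbow $C_{5}$.
We shall prove by induction that
\begin{equation} \label{goal}
q \leq 2n-2 \qquad \textrm{or} \qquad q < \tfrac{13}{6}(n-2).
\end{equation}
For $n \geq 15$, the first alternative implies the second, and hence $6q \leq 13n-27$.

For $n=4$ we have $q \leq 6$, so let $n \geq 5$.
If some edge at a vertex of degree $3$ is not solitary, then deleting this vertex loses at most two colours, and (\ref{goal}) follows by induction.
So we may assume that $T$ is tidy.
Among all tidy colourings of $T$ with $q$ colours, we take one that minimises the number of classes consisting of exactly two soft edges.
From now on we work in $T'$, using the terminology of Section~\ref{reduced}.

In this proof, a \emph{hub} is a vertex $v$ of degree $4$ or $5$ in $T'$ whose edges are all soft and form a class $K_{v}$.
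Again, no two hubs are adjacent.
In each test, choose two edges of the same colour as \emph{witnesses}, taking two edges at a hub whenever the test contains such a pair.

For an edge $e$ of a face $F$, let $s(e,F)$ be $6$ minus the total weight of the tests that have $e$ as a witness and have $F$ in their region.
Thus $s(e,F) \geq 6-\ell(e,F) \geq 0$.
For a class $K$ in $T'$, let $w(K)$ be the total weight of the tests whose witnesses lie in $K$, and put
\[
\sigma(K) = \sum_{e \in K} \sum_{F \ni e} s(e,F) = 12|K|-2w(K).
\]
This is a non-negative even integer.
It can also be written as
\begin{equation} \label{sigmaeqn}
\sigma(K) = \sum_{e \in K} \sum_{F \ni e} \big( 6-\ell(e,F) \big) + W(K),
\end{equation}
where $W(K)$ is the sum, over all tests, of the weight of the test times the number of its edges that lie in $K$ but are not its witnesses.

The \emph{surplus} of $K$ is
\[
g(K) = \sigma(K)+\tfrac{12}{5}(|K|-6) = \tfrac{72}{5}(|K|-1)-2w(K).
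\]
All deleted edges are solitary, so $\sum_{K} (|K|-1) = 3n-6-q$.
Lemma~\ref{loads}(ii) then gives
\begin{equation} \label{C5sum}
\sum_{K} g(K) = \tfrac{12}{5} \big( 13(n-2)-6q \big).
\end{equation}
If $|K|=1$, then $g(K)=0$.
If $|K| \geq 6$, then $g(K) \geq 0$, with equality only when $|K|=6$ and $\sigma(K)=0$. \\
\\
\textbf{Part II}
Let $v$ be a hub that lies on $j$ far faces.
Its other faces are near, and their hard edges are on its rim.
Each far face at $v$ contains two edges of $K_{v}$, so $\sigma(K_{v}) \geq 2j$ and
\begin{equation} \label{hubeqn}
g(K_{v}) \geq 2j-\tfrac{24}{5}.
\end{equation}
This is positive if $j \geq 3$.
Call $v$ \emph{needy} if $j \leq 2$.

The rim of a needy hub $v$ contains two edges of the same colour.
If $v$ has degree $5$, this is because the rim is a $5$-cycle.
If $v$ has degree $4$, then the rim has a hard edge, and Lemma~\ref{structure}(i) applies to the other three edges.
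Fix two such edges, and call their class the \emph{sponsor} of $v$.
No edge of the rim is incident to a hub, so a sponsor is never the class of a hub.

\begin{Claim} \label{hubclaim}
If $K$ is the sponsor of exactly the needy hubs $v_{1}, \ldots, v_{m}$, where $m \geq 1$, then $g(K)+\sum_{i} g(K_{v_{i}})>0$.
\end{Claim}
\textbf{Proof}
Let $v$ be one of these hubs, let $e$ be one of the two edges fixed on its rim, and let $F$ be the face containing $v$ and $e$.
Any test with $F$ in its region contains two edges at $v$, since the boundary of the region passes through $v$ and the edges at $v$ are soft.
So $e$ is not a witness of such a test, and $s(e,F)=6$.
If $e$ is hard, then we also have $s(e,B) \geq 4$ for the filled face $B$ on $e$.

Let $r(v)$ be the sum of these terms of $\sigma(K)$ over the two fixed edges.
Each term determines $F$, and hence $v$, so $\sigma(K) \geq \sum_{i} r(v_{i})$.
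We always have $r(v) \geq 12$.
If $j \leq 1$, then at least one of the two edges is hard, and so $r(v) \geq 16$.
By (\ref{hubeqn}), we obtain $r(v)+g(K_{v}) \geq \frac{56}{5}$ both when $j=2$ and when $j \leq 1$.
As $|K| \geq 2$, it follows that
\[
g(K)+\sum_{i} g(K_{v_{i}}) \geq -\tfrac{48}{5}+\tfrac{56}{5}m>0.
\]
\textbf{End of Proof of Claim~\ref{hubclaim}} \\
\\
\textbf{Part III}
Let $K$ be a class with $2 \leq |K| \leq 5$ that is not the class of a hub.
We shall show that $g(K)>0$.
For this, it suffices to prove that
\begin{equation} \label{target}
\sigma(K) \geq
\begin{cases}
10 & \textrm{if } |K|=2, \\
8 & \textrm{if } |K|=3, \\
6 & \textrm{if } |K| \in \{4,5\}.
\end{cases}
\end{equation}

\begin{Claim} \label{hardclaim}
If $K$ contains a hard edge, then (\ref{target}) holds.
\end{Claim}
\textbf{Proof}
A hard edge $h \in K$ has loads $4$ and $2$, so it contributes $6$ to the double sum in (\ref{sigmaeqn}).
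This deals with $|K| \geq 4$.
If $|K|=2$, then every test counted by $w(K)$ contains $h$, so $w(K) \leq 6$ and $\sigma(K) \geq 12$.

Finally, suppose that $|K|=3$ and $\sigma(K)=6$.
Then $h$ is the only hard edge of $K$, and $W(K)=0$, so every test contains either no edges or exactly two edges of $K$.
Let $B$ be the filled face on $h$, and let $F$ be a neighbour of $B$ that does not contain $h$.
The face $F$ issues tests $\{e_{1},e_{2},h\}$ and $\{e_{1},e_{2},h'\}$, where $h'$ is hard and so is not in $K$.
The numbers of edges of $K$ in these two tests differ by one, which is a contradiction.
\textbf{End of Proof of Claim~\ref{hardclaim}}

\begin{Claim} \label{softclaim}
If all edges of $K$ are soft, then (\ref{target}) holds.
\end{Claim}
\textbf{Proof}
Consider the odd faces of $T'$ with respect to $K$.
None of them is filled, and their number is even.
Call a test \emph{odd} if its region contains an odd number of odd faces.
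A test contains all soft edges on the boundary of its region, so an odd test contains an odd number of edges of $K$, one of which is not a witness.
By (\ref{sigmaeqn}), therefore,
\begin{equation} \label{oddeqn}
\sigma(K) \geq \#\{(e,F): e \in K \textrm{ lies on the far face } F\} + \textrm{total weight of odd tests}.
\end{equation}

Suppose first that there are no odd faces, so that $K$ is a cut.
A vertex of degree $3$ in $T'$ has only one soft edge, by Lemma~\ref{structure}(iv).
Observation~\ref{cuts} then shows that $K$ is the class of a hub, contrary to our assumption.

If there are exactly two odd faces, then by Lemma~\ref{loads}(iv) the odd tests have total weight at least $9+9-2 \cdot 4=10$, and we are done.

Suppose now that there are at least four odd faces.
Each of them accounts for at least $2$ on the right of (\ref{oddeqn}).
Indeed, an odd near face issues two odd tests of kind (a).
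An odd far face contains an edge of $K$, and it issues an odd test because two of its three neighbours have the same parity.
Hence $\sigma(K) \geq 8$, and the only case left is $|K|=2$ and $\sigma(K)=8$.

In this case there are exactly four odd faces, forming two adjacent pairs, and there are no odd tests beyond those just counted.
In particular, no test of kind (b) is odd, no even face issues an odd test, and an odd far face issues only one.

Suppose that some odd face $F$ is far.
Its neighbours cannot all have the same parity, so one of them, say $G$, is even.
If $G$ is near, then it issues an odd test of kind (b).
So $G$ is far, and since it issues no odd test, all three of its neighbours are odd.
Two of these must be adjacent, contradicting Lemma~\ref{structure}(iv).

Thus all four odd faces are near.
Since no test of kind (b) is odd, each of their soft edges leads to another odd face.
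These soft edges therefore form a cut of size four.
By Observation~\ref{cuts}, they are the edges $e_{1},e_{2},e_{3},e_{4}$ at a vertex $v$, in cyclic order, and we may assume that $K=\{e_{2},e_{4}\}$.

The face containing $e_{1}$ and $e_{2}$ issues a test $\{e_{1},e_{2},h\}$ with $h$ hard.
As neither $e_{1}$ nor $h$ is in $K$, these two edges have the same colour.
Similarly, $e_{3}$ has the same colour as some hard edge.
Now recolour $e_{1}$ and $e_{3}$ with the colour of $K$.
No colour disappears.
The vertex $v$ is on no filled face, so all its edges in $T$ now have one colour, and no rainbow $C_{5}$ has been created.
The new colouring is tidy.
The old classes of $e_{1}$ and $e_{3}$ still contain hard edges, so there are now fewer classes consisting of exactly two soft edges.
This contradicts the choice made in Part I.
\textbf{End of Proof of Claim~\ref{softclaim}} \\
\\
\textbf{Part IV}
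Group each sponsor with the classes of the needy hubs that it sponsors, and consider every other class on its own.
Parts I--III and (\ref{C5sum}) then give $q \leq \frac{13}{6}(n-2)$.
If this inequality is strict, then (\ref{goal}) holds.
So suppose that we have equality.
Then every class $K$ with more than one edge satisfies $|K|=6$ and $\sigma(K)=0$.
By Lemma~\ref{loads}(iii), every non-solitary edge is soft and lies between two near faces.
In particular, all hard edges are solitary.

The tests of kind (a) now show that the two soft edges of any near face have the same colour, and so they both lead to near faces.
Thus no far face is adjacent to a near face, nor, by definition, to a filled one.
Some edge is non-solitary, so near faces exist, and hence there are no far faces at all.

Crossing soft edges partitions the near faces into cyclic sequences, which we call \emph{rings}.
The soft edges of a ring form a monochromatic cut.
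By Observation~\ref{cuts} and Lemma~\ref{structure}(iv), such a cut has at least four edges.
Since each class has only six, every ring has exactly six faces.

Fix a ring, and let $S_{1}$ and $S_{2}$ be the sides of its cut.
The hard edge of each of the six faces lies within $S_{1}$ or within $S_{2}$.
As we go round the ring, the hard edges within $S_{i}$ form a closed walk, which repeats no edge because a hard edge lies on only one near face.

If both walks have positive length, then both are triangles, and by Lemma~\ref{structure}(ii) both bound filled faces.
These two faces and the six faces of the ring are then adjacent only to one another, so they are all the faces of $T'$.
This gives $n=8$ and $q=13 \leq 2n-2$, so (\ref{goal}) holds.

We may therefore assume that, for every ring, one of the walks has length zero.
Each ring then consists of the six faces around a vertex, its \emph{centre}, whose rim is a $6$-cycle of hard edges.

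By Euler's formula, $T'$ has a vertex $v$ of degree at most $5$.
This vertex is not a centre, so the hard edge of every near face at $v$ is incident to $v$.
It follows that $v$ lies on exactly twice as many near faces as filled faces, and hence that $v$ has degree $3$.
Let its faces be $vuw$, $vuz$ and $vwz$, where the first is filled.
Then $z$ is a centre, and its rim contains the path $uvw$.
Replacing this path with the edge $uw$ gives a $5$-cycle of hard edges.
All of these are solitary, so the cycle is rainbow.
This contradiction completes the proof.
\done

The exceptional case in Part IV does occur.
Join two disjoint copies of $K_{4}$ by six edges to form a triangulation, give these six edges one colour, and make all other edges solitary.
This uses $13=\frac{13}{6}(8-2)$ colours and has no rainbow $C_{5}$.

\section{$\mathbf{C_{5}}$ --- extremal colourings} \label{examples}

It remains to show that Theorem~\ref{mainthm} is sharp.
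Like the extremal graphs in~\cite{dow}, ours are made from copies of $K_{4}$ arranged around faces that are mostly hexagons.
The arrangement is different, however.
We allow a few heptagonal faces, and this gains one colour over the best cases of the lower bound in~\cite{lan}.
The following lemma provides the framework.

\begin{Lemma} \label{helix}
For every $t \geq 6$, there is a $2$-connected plane graph $Q_{t}$ with $t$ vertices, $\lfloor t/2 \rfloor-1$ faces, maximum degree at most $3$ and girth at least $6$.
\end{Lemma}
\textbf{Proof}
For even $t$, take the path $1,2,\ldots,t$ and add a chord from $i$ to $i+5$ for each odd $i \leq t-5$.
To see that this graph is planar, wind the path round a cylinder with five vertices to each turn, and draw the chords parallel to the axis.
The chords form a matching, and the intervals that they span overlap and cover the path.
So the graph is $2$-connected and has maximum degree at most $3$.
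It has $\frac{3}{2}t-3$ edges, and hence $\frac{t}{2}-1$ faces.

Every edge joins an odd vertex to an even one, so we need only exclude $4$-cycles.
A cycle with exactly one chord has length six.
A $4$-cycle with two chords, starting at odd vertices $i$ and $j$, would need both $|i+5-j|=1$ and $|j+5-i|=1$, which is impossible.

For odd $t$, subdivide one edge of $Q_{t-1}$.
\done

\begin{Theorem} \label{endthm}
If $n \geq 20$ and $n \equiv 2$ (mod $6$), then
\[
\ar(n,C_{5}) = \frac{13n-32}{6} = \left\lfloor \frac{13n-27}{6} \right\rfloor.
\]
For every $n \geq 19$, we have $\ar(n,C_{5}) \geq \frac{13n-42}{6}$.
\end{Theorem}
\textbf{Proof}
Subdivide every edge of $Q_{t}$, and attach a pendant vertex to each original vertex of degree $2$.
Each original vertex now has three neighbours, and we join these by a triangle drawn closely around it.
The resulting plane graph $H$ is the edge-disjoint union of $t$ copies of $K_{4}$.
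Each copy encloses three triangular faces.
The other faces of $H$ correspond to those of $Q_{t}$, and are bounded by cycles of length at least six.

A cycle of $H$ that is not contained in one copy of $K_{4}$ passes from copy to copy at subdividing vertices.
The corresponding edges of $Q_{t}$ form a closed trail, so there are at least six of them.
Hence $H$ is $C_{5}$-free.

Now form the coloured triangulation $H^{*}$ as in Section~\ref{C4}.
It has $3t$ faces inside the copies of $K_{4}$, and one further face for each of the $3t$ outer edges of these copies.
So it has $n=3t+2$ vertices, and it uses
\[
6t+\lfloor t/2 \rfloor-1
\]
colours with no rainbow $C_{5}$.
For even $t$, this number equals $\frac{13n-32}{6}$, which matches Theorem~\ref{mainthm}.

For any $t \geq 6$, the number of colours is at least $\frac{13t-3}{2}$, which is $\frac{13n-35}{6}$.
Deleting the centre of one $K_{4}$ loses three colours, and leaves at least $\frac{13n-40}{6}$ colours on $n=3t+1$ vertices.
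Inserting a vertex of degree $3$ whose edges form a new class gains one colour, and gives at least $\frac{13n-42}{6}$ colours on $n=3t+3$ vertices.
These three cases cover all $n \geq 19$.
\done

\section{Concluding remarks} \label{concluding}

We have determined $\ar(n,C_{4})$ for all large $n$, and shown that $\ar(n,C_{5})=\frac{13}{6}n+O(1)$, with an exact value when $n \geq 20$ and $n \equiv 2$ (mod $6$).
In both cases, the leading coefficient is strictly smaller than that of the corresponding planar Tur\'{a}n number.

Some details remain open.
We have not tried to optimise the threshold $891$ in Theorem~\ref{C4eq}.
For $C_{5}$, our bounds can differ by up to two in the other residue classes, and removing this difference seems to require a description of the colourings with small positive surplus.

The leading term is still unknown for $C_{6}$.
The lower bound of~\cite{lan} and the bound $\ex(n,C_{6}) \leq \frac{5}{2}n-7$ for $n \geq 18$, due to Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao~\cite{gho}, place the coefficient between $\frac{65}{28}$ and $\frac{5}{2}$.
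A weighting like that of Section~\ref{reduced} would there have to allow for faces filled with two vertices.

Finally, for $k=4$ and $k=5$, the colourings $H^{*}$ built from $C_{k}$-free plane graphs turn out to be optimal up to an additive constant.
It would be interesting to know whether the same is true for every $k$.

\end{document}
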